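\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\tw}{\mathrm{tw}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Matr}{Matr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A short construction of the Chern character for twisted complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
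\maketitle

\section{Introduction}

Goodwillie and Jones \cite{Go}, \cite{J}, refining work of Connes and Karoubi, defined a Chern character from the $K$ theory of an algebra to its negative cyclic homology. Bressler, Gorokhovsky, Nest and Tsygan \cite{BGNT} extended it to twisted modules over an algebroid stack $\cA$ on a paracompact space $M$. They outlined a construction of maps
\begin{align}
K_\bullet(\Perf(\cA))&\to \check{\mathbb H}^{-\bullet}(M,\CC^-_\bullet(\Matr_\tw(\cA))),\label{eq:ch}\\
K_\bullet(\Perf_Z(\cA))&\to \check{\mathbb H}_Z^{-\bullet}(M,\CC^-_\bullet(\Matr_\tw(\cA))).\label{eq:chZ}
\end{align}
Here $\Perf_Z(\cA)$ consists of the perfect complexes that are acyclic off a closed set $Z$. The targets are direct limits, over covers, of the \v Cech cohomology of negative cyclic complexes of twisted matrix algebras.

This paper gives a short and complete construction of both maps (Theorem \ref{thm:main}). Nothing is assumed about the dimension of $M$, the cohomology of $\cA$ or the ground ring, and the amplitude of a perfect complex may be unbounded on $M$. Each class we obtain is represented on a single cover.

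The method of \cite{BGNT} is to pass to cyclic chains first and then to localize them. It requires twisting cochains, categories of $A_\infty$ functors, Getzler--Jones products, an explicit trace for complexes and, for supports, Drinfeld quotients. We localize in $K$ theory instead, and all of these disappear. The map \eqref{eq:ch} is the composition
\begin{multline*}
K(\Perf(\cA))\xleftarrow{\ \sim\ }\varinjlim_{\fV}K\bigl(\lim_\sigma\Perf(\cA(V_\sigma))\bigr)\\
\to\varinjlim_{\fV}\lim_\sigma K\bigl(\Perf(\cA(V_\sigma))\bigr)
\to\varinjlim_{\fV}\lim_\sigma\CC^-_\bullet(\cA(V_\sigma)),
\end{multline*}
where $\sigma$ runs over the simplices of a cover $\fV$, and $\cA(V_\sigma)$ is equivalent to an ordinary algebra. The second arrow is formal and the third is the classical Chern character. The first is invertible because $K$ theory, unlike $\CC^-_\bullet$, commutes with filtered colimits, and because of one elementary lemma on refining covers (Lemma \ref{lem:section}). Taking fibers gives \eqref{eq:chZ}.

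Several of the ideas are known. For sheaves of algebras, Chern characters with values in sheaf hypercohomology were constructed in \cite{BNT} and by Keller \cite{K1}; that target is coarser than the one above. Defining characteristic classes by a map of presheaves out of $K$ theory is Gillet's method \cite{Gi}; see \cite{GMTZ} for a related treatment of the O'Brian--Toledo--Tong character. Proposition \ref{prop:glue} takes the place of the twisted resolutions of \cite{OTT} and \cite[Lemma 2.2.1]{BGNT}. Its closest relatives are Wei's theorem \cite{W}, which concerns a fixed cover with acyclicity hypotheses, and the description of twisting cochains as a homotopy limit in \cite{BHW}. The refinement step in Lemma \ref{lem:section} is the classical one \cite[II.5.10]{God}, and the lemma is close to Lurie's result that sheafification on a paracompact space takes one step \cite[\S3.5]{Lu1}. None of these results is used below. What we quote are standard facts on homotopy limits and the three statements in \ref{ss:cyclic}.

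Our character is determined by the same local rule as that of \cite{BGNT}: choose coherent strictly perfect models on a cover and take their classical Chern characters. We do not reproduce the chain-level formulas of \cite{BGNT}, nor its comparison of the target with twisted de Rham cohomology in the case of a gerbe.

\section{Stacks and perfect complexes}

\subsection{}\label{ss:stacks}
Fix a commutative ring $\Bbbk$, for instance $\mathbb Z$. Paracompact spaces are Hausdorff. Categories of complexes are regarded as stable $\infty$-categories, and all limits, colimits and fibers are homotopy ones. Limits and filtered colimits of such categories commute with passing to mapping spaces and to the space $\mathcal E^\simeq$ of objects of $\mathcal E$; cf.\ \cite[\S1.1.4]{Lu3}.

A stack $\cA$ on $M$ is presented by an open cover $\{U_i\}$, sheaves of $\Bbbk$-algebras $\cA_i$ on $U_i$, isomorphisms $G_{ij}:\cA_j\to\cA_i$ on double intersections, and invertible sections $c_{ijk}$ of $\cA_i$ on triple intersections, with
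\[
G_{ij}G_{jk}=\Ad(c_{ijk})G_{ik},\qquad c_{ijk}c_{ikl}=G_{ij}(c_{jkl})c_{ijl}.
\]
Call an open set $V$ \emph{small} if it is nonempty and lies in some $U_i$. For such $V$ let $\cA(V)$ be the $\Bbbk$-linear category whose objects are the indices $i$ with $V\subset U_i$, and in which
\[
\Hom(j,i)=\cA_i(V),\qquad a\circ b=a\,G_{ij}(b)\,c_{ijk}\quad(a:j\to i,\ b:k\to j).
\]
The two relations give associativity and show that $c_{iii}^{-1}$ is the identity of $i$. All objects are isomorphic, so $\cA(V)$ is equivalent to the algebra $\cA_i(V)$. Restriction makes $V\mapsto\cA(V)$ a strict presheaf of categories on the small open sets.

A \emph{twisted module} on an open set $W$ consists of sheaves $\cM_i$ of right $\cA_i$-modules on $W\cap U_i$ and $G_{ij}$-semilinear isomorphisms $g_{ij}:\cM_j\to\cM_i$ such that $g_{ij}g_{jk}(m)=g_{ik}(m)c_{ijk}^{-1}$. Its sections over a small $V\subset W$ form a right $\cA(V)$-module, with $a:j\to i$ acting by $m\mapsto g_{ij}^{-1}(ma)$. If $W\subset U_i$, a twisted module is the same as a sheaf of $\cA_i$-modules.

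A complex is \emph{perfect} if it is locally isomorphic, in the derived category, to a bounded complex of direct summands of finite free modules. Such complexes form the full subcategory $\Perf(\cA|W)$ of the derived category $D(W)$ of twisted modules.

\subsection{Sieves}\label{ss:sieves}
A \emph{sieve} is a set of small open sets that contains all nonempty open subsets of its members. It \emph{covers} its union. For a presheaf $X$ of spaces, spectra or categories, put
\[
X(S)=\lim_{V\in S}X(V).
\]
Suppose that $S$ is generated by a family $\fV=\{V_p\}$. A \emph{simplex} of $\fV$ is a finite nonempty set $\sigma$ of indices for which $V_\sigma=\bigcap_{p\in\sigma}V_p$ is nonempty. For each $V\in S$ the poset $\{\sigma: V\subset V_\sigma\}$ is directed, hence contractible. By cofinality \cite[4.1.3.1]{Lu2},
\begin{equation}\label{eq:cofinal}
X(S)\simeq\lim_\sigma X(V_\sigma).
\end{equation}

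A presheaf of spaces can be represented by a strict presheaf of topological spaces. The Bousfield--Kan formula \cite[Ch.~XI]{BK} then describes a point of \eqref{eq:cofinal} as a family of maps from geometric simplices,
\[
s_\sigma:|\sigma|\to X(V_\sigma),\qquad s_\tau|_{|\sigma|}=s_\sigma|V_\tau\quad\text{for }\sigma\subset\tau .
\]
Call such a family a \emph{section} on $\fV$, or an \emph{$n$-section} if it is given only for $\dim\sigma\le n$. An $n$-section defines a \emph{boundary sphere} $\partial|\sigma|\to X(V_\sigma)$ for every $(n+1)$-simplex $\sigma$. It extends to an $(n+1)$-section if all these spheres are null-homotopic.

\begin{lemma}\label{lem:section}
Let $X$ be a presheaf of spaces on a sieve $S$ covering a paracompact space $M$. Suppose that
\begin{enumerate}
\item[(a)] every stalk $\varinjlim_{V\ni x}X(V)$ is contractible;
\item[(b)] every point has a neighborhood $U\in S$, with a point $s\in X(U)$ and an integer $h\ge0$, such that $\pi_m(X(V),s)=0$ for all $m>h$ and all nonempty open $V\subset U$.
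\end{enumerate}
Then $X(S')$ is nonempty for some sieve $S'\subset S$ covering $M$.
\end{lemma}

\begin{proof}
We construct locally finite covers $\fV^n$, $n\ge0$, each with an $n$-section. Let $\fV^0$ be a locally finite cover by sets as in (b). The points $s$ form its $0$-section, and we call $h$ the \emph{height} of the member $U$. Each member of a later cover will lie in a member of $\fV^0$ and inherit its point and its height.

Suppose that $\fV^n=\{V_p\}$ and its $n$-section are given. Choose an open cover $\{V'_p\}$ with $\overline{V'_p}\subset V_p$. For $x\in M$ the set $I_x=\{p:x\in\overline{V'_p}\}$ is finite. By local finiteness and (a), $x$ has a neighborhood $N_x$ such that
\begin{itemize}
\item $N_x$ lies in some $V'_p$, and meets $V'_p$ only for $p\in I_x$;
\item for each $(n+1)$-simplex $\sigma\subset I_x$, we have $N_x\subset V_\sigma$ and the boundary sphere of $\sigma$ is null-homotopic in $X(N_x)$.
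\end{itemize}
Let $\fW=\{W_q\}$ be a locally finite open refinement of $\{N_x\}$, and choose $f$ with $W_q\subset V'_{f(q)}$.

Say that a member of $\fV^n$ is \emph{retained} if its height is less than $n$. Let $\fV^{n+1}$ be the disjoint union of $\fW$ and the retained members, and extend $f$ by the identity on the latter. Pull back the $n$-section and the heights along $f$. The boundary sphere of any $(n+1)$-simplex $\tau$ of $\fV^{n+1}$ is null-homotopic, for one of three reasons.
\begin{itemize}
\item If $\tau$ has a retained vertex, the sphere passes through the point of that vertex and its dimension $n$ exceeds the height. So (b) applies.
\item If $\dim f(\tau)\le n$, the map $s_{f(\tau)}\circ|f|$ fills the sphere.
\item Otherwise $\tau$ is a simplex of $\fW$ on which $f$ is injective. Choose $x$ with $W_\tau\subset N_x$. Then $N_x$ meets $V'_{f(q)}$ for all $q\in\tau$, so $f(\tau)\subset I_x$. The sphere is the restriction of the boundary sphere of $f(\tau)$, which is null-homotopic in $X(N_x)$.
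\end{itemize}
We thus get an $(n+1)$-section on $\fV^{n+1}$.

A member that is retained once is retained at all later stages, and a map $s_\sigma$ whose vertices are all retained never changes again. Hence the family of all members that are ever retained carries a section. This family covers $M$. Indeed, a point $x$ lies in finitely many members of $\fV^0$, and once $n$ exceeds their heights, every member of $\fV^n$ containing $x$ is retained. Take for $S'$ the sieve generated by this family.
\end{proof}

\subsection{Local models of perfect complexes}
For a linear category $R$, let $\Perf(R)$ be the category of bounded complexes of finitely generated projective $R$-modules, with homotopy equivalences inverted. We compare two presheaves on the small open sets,
\[
\cP(V)=\Perf(\cA(V)),\qquad \cD(V)=\Perf(\cA|V).
\]
The functor of sections over $V$ has a left adjoint $\iota$. For $V\subset U_i$ it is $P\mapsto P\otimes_{\cA_i(V)}(\cA_i|V)$. It commutes with restriction and preserves homotopy equivalences, so it defines a morphism of presheaves $\iota:\cP\to\cD$.

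\begin{lemma}\label{lem:stalk}
1. For $P,Q\in\cP(U)$ there is an $h$ such that, for all small $V\subset U$, the spaces $\Map_{\cP(V)}(P,Q)$ and $\Map_{\cD(V)}(\iota P,\iota Q)$ have no homotopy above degree $h$.

2. The morphism $\iota$ is an equivalence on every stalk.
\end{lemma}

\begin{proof}
Let $H$ be the bounded complex of sheaves $\mathcal Hom(\iota P,\iota Q)$ on $U$. The terms of $P$ are summands of finite free modules, so the two mapping complexes over $V$ are $\Gamma(V,H)$ and $R\Gamma(V,H)$. Neither has cohomology below the lowest degree of $H$. This proves 1. In the colimit over $V\ni x$ both become $H_x$, so $\iota$ is fully faithful on stalks. Finally, a bounded complex of summands of finite free $\cA_i|V$-modules is given by finitely many matrices over $\cA_i(V)$, namely idempotents and differentials. It is therefore of the form $\iota P$.
\end{proof}

As on any ringed space, perfect complexes glue: if $S$ covers $M$, restriction is an equivalence $\Perf(\cA)\simeq\cD(S)$. We recall why. The conservative functor $D(M)\to\lim_{V\in S}D(V)$ has the left adjoint $(E_V)\mapsto\colim_V j_{V!}E_V$, where $j_{V!}$ is extension by zero. The stalk of this colimit at $x$ is the colimit of the $(E_V)_x$ over the contractible poset $\{V\in S:x\in V\}$, and all maps in this diagram are equivalences. So the unit is invertible, and the functor is an equivalence. It remains to note that perfectness is local.

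A \emph{$Z$-pair} consists of a sieve $S$ covering $M$ and a sieve $T\subset S$ covering $M\setminus Z$. The $Z$-pairs form a directed set under reverse inclusion. Write $X(S,T)$ for the fiber of $X(S)\to X(T)$. In particular $\cP(S,T)$ is the full subcategory of those $P\in\cP(S)$ with $P_V\simeq0$ for all $V\in T$. Applying $\iota$ and gluing, we get compatible exact functors
\[
\gamma:\cP(S,T)\to\Perf_Z(\cA).
\]

\begin{prop}\label{prop:glue}
If $M$ is paracompact, $\gamma:\varinjlim_{(S,T)}\cP(S,T)\to\Perf_Z(\cA)$ is an equivalence.
\end{prop}

\begin{proof}
Let $P\in\cP(S)$. By Lemma \ref{lem:stalk}(2), $\gamma P$ is acyclic on an open set $W$ if and only if $P$ vanishes on a sieve covering $W$. Hence $\varinjlim\cP(S,T)$ is the full preimage of $\Perf_Z(\cA)$ in $\varinjlim\cP(S)$, and it suffices to treat $\gamma:\varinjlim\cP(S)\to\Perf(\cA)$. Taking $W=M$, we also see that this functor kills no nonzero object.

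\emph{Objects.} Given $E\in\Perf(\cA)$, let $X(V)$ be the fiber of $\cP(V)^\simeq\to\cD(V)^\simeq$ over $E|V$. Its stalks are contractible by Lemma \ref{lem:stalk}(2). In particular, each point of $M$ has a neighborhood $U$ with a point $s\in X(U)$, lying over some $P\in\cP(U)$. For $V\subset U$ we have an exact sequence
\[
\pi_{m+1}(\cD(V)^\simeq,\iota P)\to\pi_m(X(V),s)\to\pi_m(\cP(V)^\simeq,P).
\]
For $m\ge2$ the outer terms are $\pi_m\Map(\iota P,\iota P)$ and $\pi_{m-1}\Map(P,P)$. By Lemma \ref{lem:stalk}(1) they vanish for large $m$, uniformly in $V$. Lemma \ref{lem:section} now gives a point of some $X(S)$. Since fibers commute with limits, this is an object of $\cP(S)$ whose image under $\gamma$ is equivalent to $E$.

\emph{Morphisms.} Given $P,Q\in\cP(S)$ and $\varphi:\gamma P\to\gamma Q$, let $X(V)$, for $V\in S$, be the fiber of
\[
\Map_{\cP(V)}(P_V,Q_V)\to\Map_{\cD(V)}(\iota P_V,\iota Q_V)
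\]
over $\varphi|V$. The two parts of Lemma \ref{lem:stalk} again give (a) and (b). A point of $X(S')$ is a lift of $\varphi$ to $\cP(S')$. So $\gamma$ is full on homotopy categories.

Faithfulness follows formally. Suppose that $u:P\to Q$ has $\gamma u=0$, and let $v:Q\to\operatorname{Cone}(u)$ be the canonical map. Then $\gamma v$ has a left inverse, which is of the form $\gamma w$. The cone of $wv$ is killed by $\gamma$, so $wv$ is invertible. As $vu=0$, we get $u=0$. Thus the exact functor $\gamma$ is an equivalence on homotopy categories, hence an equivalence.
\end{proof}

\subsection{Twisted matrix algebras}\label{ss:matr}
Let $\fV=\{V_p\}$ be a family of small open sets, with $V_p\subset U_{i(p)}$. For a simplex $\sigma$, let $\cA_\sigma$ be the category with set of objects $\sigma$ and with $\Hom(q,p)=\Hom_{\cA(V_\sigma)}(i(q),i(p))$. The twisted matrix algebra of \cite{BGNT} is
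\[
\Matr^\sigma_\tw(\cA)=\bigoplus_{p,q\in\sigma}\Hom(q,p)\,E_{pq},\qquad aE_{pq}\cdot bE_{q'r}=\delta_{qq'}(a\circ b)E_{pr}.
\]
An inclusion $\sigma\subset\tau$ induces a nonunital homomorphism $\Matr^\sigma_\tw(\cA)\to\Matr^\tau_\tw(\cA)$ by restriction of the entries. There are maps
\begin{equation}\label{eq:morita}
\Matr^\sigma_\tw(\cA)\longleftarrow\cA_\sigma\longrightarrow\cA(V_\sigma),
\end{equation}
which preserve composition and are strictly natural in $\sigma$. The left one sends $a:q\to p$ to $aE_{pq}$. The right one is the equivalence $p\mapsto i(p)$.

\section{The Chern character}

\subsection{$K$ theory and cyclic complexes}\label{ss:cyclic}
Let $R$ be a $\Bbbk$-algebra or a small $\Bbbk$-linear category. Its negative cyclic complex $\CC^-_\bullet(R)$ is naturally quasi-isomorphic to $(C_\bullet(R)[[u]],b+uB)$. We use the model given by the cyclic bicomplex \cite[\S5.1]{L}, because it is functorial for nonunital maps. Complexes are regarded as spectra, with $\pi_n=H_n$. We need three standard facts.
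\begin{enumerate}
\item[(F1)] Connective $K$ theory is a functor from small stable $\infty$-categories to spectra, and it commutes with filtered colimits. On perfect complexes it is the Waldhausen $K$ theory with respect to quasi-isomorphisms \cite[\S7]{BGT}.
\item[(F2)] The Goodwillie--Jones Chern character is a natural transformation of spectrum-valued functors $\ch:K(\Perf(R))\to\CC^-_\bullet(R)$ on $\Bbbk$-linear categories \cite{Go}, \cite{J}, \cite{MC}; see also \cite{CT}. (Where tensor products over $\Bbbk$ are taken in the derived sense, compose with the natural map to the ordinary complex.)
\item[(F3)] Equivalences of linear categories, and the corner embeddings $A\to M_r(A)$ of unital algebras, induce isomorphisms on Hochschild homology and hence on negative cyclic homology \cite[\S1.2]{L}, \cite{MC}.
\end{enumerate}

\subsection{The \v Cech complex of twisted matrices}
Put $\cC(V)=\CC^-_\bullet(\cA(V))$. For $\fV$ as in \ref{ss:matr}, the \v Cech complex of \cite[Definition 3.4.2]{BGNT} is
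\[
\check C(\fV)=\prod_{m\ge0}\ \prod_{\sigma_0\subset\dots\subset\sigma_m}\CC^-_\bullet(\Matr_\tw^{\sigma_m}(\cA))[-m].
\]
Its differential is the sum of the cyclic differential and the alternating sum of the maps that omit one $\sigma_j$.

\begin{lemma}\label{lem:target}
If $\fV$ generates the sieve $S$, the maps \eqref{eq:morita} induce an equivalence $\check C(\fV)\simeq\cC(S)$.
\end{lemma}

\begin{proof}
Fix $p\in\sigma$. Choosing isomorphisms from $p$ to the other objects of $\cA_\sigma$ identifies $\Matr^\sigma_\tw(\cA)$ with a matrix algebra over $\End(p)$. The composition $\End(p)\to\cA_\sigma\to\Matr^\sigma_\tw(\cA)$ becomes a corner embedding. By (F3), both maps \eqref{eq:morita} induce quasi-isomorphisms on $\CC^-_\bullet$. Now $\check C(\fV)$ is the Bousfield--Kan complex computing $\lim_\sigma\CC^-_\bullet(\Matr^\sigma_\tw(\cA))$, so \eqref{eq:cofinal} finishes the proof.
\end{proof}

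A refinement of covers acts on $\check C(\fV)$ by restriction followed by the Morita equivalences \eqref{eq:morita}, that is, by the map $\cC(S)\to\cC(S')$. The complex $\check C^{-\bullet}(M,\CC^-_\bullet(\Matr_\tw(\cA)))$ is the direct limit over covers, so it is $\varinjlim_S\cC(S)$. The complex with supports in $Z$ is by definition the fiber of its restriction map to $M\setminus Z$. Filtered colimits commute with fibers, and therefore
\begin{equation}\label{eq:target}
\check{\mathbb H}_Z^{-n}(M,\CC^-_\bullet(\Matr_\tw(\cA)))=\varinjlim_{(S,T)}\pi_n\,\cC(S,T).
\end{equation}
For $Z=M$ this is the target of \eqref{eq:ch}. Note that one cover serves for all \v Cech degrees and all powers of $u$. This is the strictest reading of the definition in \cite{BGNT}.

\subsection{The Chern character for stacks}
For a sieve $S$, the projections $\cP(S)\to\cP(V)$ and (F2) give a map
\[
\ch_S:\ K(\cP(S))\to\lim_{V\in S}K(\Perf(\cA(V)))\xrightarrow{\ \ch\ }\lim_{V\in S}\CC^-_\bullet(\cA(V))=\cC(S),
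\]
natural in $S$. For a $Z$-pair, the functor $\cP(S,T)\to\cP(S)\to\cP(T)$ factors canonically through the zero category. So $K(\cP(S,T))$ maps to the fiber of $K(\cP(S))\to K(\cP(T))$. Composing with $\ch_S$ and $\ch_T$, we obtain
\[
\ch_{S,T}:K(\cP(S,T))\to\cC(S,T),
\]
natural in the pair.

\begin{thm}\label{thm:main}
Let $\cA$ be a stack on a paracompact space $M$, and let $Z\subset M$ be closed. For every $n\ge0$ there is a unique homomorphism
\[
\ch_Z:K_n(\Perf_Z(\cA))\to\check{\mathbb H}_Z^{-n}(M,\CC^-_\bullet(\Matr_\tw(\cA)))
\]
such that $\ch_Z\circ\gamma_*$ is induced by $\ch_{S,T}$ for every $Z$-pair $(S,T)$. It has the following properties.
\begin{enumerate}
\item It does not depend on the presentation of $\cA$. It commutes with isomorphisms of stacks, with enlarging $Z$, and with restriction to paracompact open subsets.
\item If $\cA$ is a sheaf of algebras, the composition of $\ch_M$ with $K_n(\cA(M))\to K_n(\Perf(\cA))$ is the Goodwillie--Jones character, followed by the natural map from $\mathrm{HC}^-_n(\cA(M))$ to $\check{\mathbb H}^{-n}$.
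\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:glue} and (F1), the maps $\gamma_*$ induce an isomorphism
\[
\varinjlim_{(S,T)}K_n(\cP(S,T))\xrightarrow{\ \sim\ }K_n(\Perf_Z(\cA)).
\]
In view of \eqref{eq:target}, $\ch_Z$ must be the direct limit of the maps $\pi_n\ch_{S,T}$, and this defines it.

Refining the cover $\{U_i\}$ replaces $V\mapsto\cA(V)$ by an equivalent presheaf on a smaller covering sieve. An isomorphism of stack data $(H_i,b_{ij})$, as in \cite[\S2.1]{BGNT}, induces the isomorphism $a\mapsto H_i(ab_{ij}^{-1})$, $a\in\Hom(j,i)$, of these presheaves. Enlarging $Z$ and restricting to an open subset amount to shrinking the sieves. Both $\gamma$ and $\ch_{S,T}$ are natural for all these operations, which proves (1).

For (2), present $\cA$ on the cover $\{M\}$ and let $S$ consist of all nonempty open sets. Then $M$ is the largest member of $S$. Hence $\cP(S)=\Perf(\cA(M))$, $\cC(S)=\CC^-_\bullet(\cA(M))$ and $\ch_S=\ch$.
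\end{proof}

\begin{remark}
The same argument gives trace maps. All our categories and functors are $\Bbbk$-linear. The derived Hochschild mixed complex $C_\bullet$ commutes with filtered colimits, and $C_\bullet(\Perf(R))\simeq C_\bullet(R)$ \cite{K2}. Using these two facts in place of (F1) and (F2), we get a map of mixed complexes
\[
C_\bullet(\Perf_Z(\cA))\to\varinjlim_{(S,T)}C_\bullet(\cA)(S,T).
\]
It induces a map from $\CC^-_\bullet(\Perf_Z(\cA))$ to the \v Cech complex of twisted matrices in which the cover is allowed to depend on the power of $u$. Theorem \ref{thm:main} does not use this map.
\end{remark}

\begin{remark}
If one is content with sheaf hypercohomology $\mathbb H_Z$ as the target, neither paracompactness nor Lemma \ref{lem:section} is needed. By Lemma \ref{lem:stalk}(2) and (F1), $K\cP\to K\cD$ is an equivalence on stalks. So on any space we have, in the manner of \cite{Gi} and \cite{K1},
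\[
K(\Perf_Z(\cA))\to\mathbb H_Z(M,K\cD)\xleftarrow{\ \sim\ }\mathbb H_Z(M,K\cP)\xrightarrow{\ \ch\ }\mathbb H_Z(M,\cC).
\]
\end{remark}

\end{document}
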